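\documentclass{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\Real}{{\mathbb R}}
\newcommand{\Complex}{{\mathbb C}}
\newcommand{\Integral}{{\mathbb Z}}
\newcommand{\T}{{\mathrm T}}

\title[Signature jumps and $\mathrm{SL}(2,\mathbb{R})$--representations]{
Signature jumps and elliptic\\ $\mathrm{SL}(2,\mathbb{R})$--representations of knot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yi Liu has shown that a zero of odd order of the Alexander polynomial on the unit circle
gives rise to a path of irreducible $\mathrm{SL}(2,\mathbb{R})$--representations of the knot group,
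issuing from an abelian elliptic one.
We give a short proof, using a Seifert surface and the index of a vector field on complex projective space.
The same proof applies to every jump of the Levine--Tristram signature function,
for knots in every integral homology $3$--sphere.
This answers two questions of Liu.
\end{abstract}

\maketitle

\section{Introduction}
This paper is about irreducible $\mathrm{SL}(2,\Real)$--representations of knot groups
which lie close to abelian ones.
Our purpose is to give an elementary proof of the following criterion \cite[Theorem 1.1]{Liu}.
Irreducible always means irreducible over $\Complex$.

\begin{theorem}[Liu]\label{main_odd}
Let $K\subset S^3$ be a knot whose Alexander polynomial $\Delta_K$
vanishes to odd order at some point of the unit circle.
Then some noncentral representation $\pi_1(S^3\setminus K)\to\mathrm{SO}(2)$
is the limit of a continuous family of irreducible $\mathrm{SL}(2,\Real)$--representations.
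This family can be lifted to a convergent continuous family of nonabelian representations
in $\widetilde{\mathrm{SL}}(2,\Real)$.
\end{theorem}

The only consequence of the hypothesis that we use is that
the Levine--Tristram signature function $\mathrm{sgn}_K$ \emph{jumps} at such a point,
meaning that its two one-sided limits differ (Lemma \ref{odd_jump}).
So we prove the following statement directly.
It contains Theorem \ref{main_odd},
as well as the more detailed versions in \cite[Theorem 7.1 and Corollary 7.2]{Liu}.

\begin{theorem}\label{main_jump}
Let $K$ be a knot in an integral homology $3$--sphere $Y$.
Suppose that $\mathrm{sgn}_K$ jumps at $e^{2i\theta_0}$, where $\theta_0\in(0,\pi)$.
Then there is a continuous path of representations
$\rho_s\colon\pi_1(Y\setminus K)\to\mathrm{SL}(2,\Real)$, $s\in[0,1]$,
such that $\rho_0$ has image in $\mathrm{SO}(2)$ and meridional trace $2\cos\theta_0$,
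and such that $\rho_s$ is irreducible for $s>0$.
The whole path lifts to $\widetilde{\mathrm{SL}}(2,\Real)$.
\end{theorem}

For a simple zero, Theorem \ref{main_odd} goes back to Frohman and Klassen \cite{FK}.
The $\mathrm{SU}(2)$ counterpart of Theorem \ref{main_jump} is due to Herald \cite{Herald},
and to Heusener and Kroll \cite{HK}.
For small knots in $S^3$,
Dunfield and Rasmussen obtain irreducible elliptic $\mathrm{SL}(2,\Real)$--representations
from any signature jump, by means of a Casson--Lin invariant \cite{DR}.
Liu asks whether the criterion extends to homology spheres,
and whether it extends to all signature jumps \cite[Questions 9.1 and 9.2]{Liu}.
Theorem \ref{main_jump} says that it does both.

\subsection*{Ingredients}
The proof in \cite{Liu} compares local intersection numbers modulo $2$
in character spaces of the three groups
$\mathrm{SL}(2,\Complex)$, $\mathrm{SU}(2)$, and $\mathrm{SL}(2,\Real)$.
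It develops an equivariant transversality theory for that purpose,
and it takes as input the Heusener--Kroll formula for the $\mathrm{SU}(2)$ count.
We keep the idea of working near the abelian representation,
but we need none of these tools.

Instead, we send a meridian to $\mathrm{diag}(e^{i\theta},e^{-i\theta})$
in $\mathrm{SU}(1,1)\cong\mathrm{SL}(2,\Real)$,
and write down the equations for gluing a representation across a Seifert surface.
They reduce to a circle-equivariant equation for a small vector $z\in\Complex^n$, of the form
$$E_\theta(z)=0,\qquad\mbox{where } E_\theta(z)=H_\theta z+O(|z|^2).$$
Here, $H_\theta$ is the very Hermitian matrix that defines $\mathrm{sgn}_K(e^{2i\theta})$.
Two observations then produce nonzero solutions.
First, a change in the signature of $H_\theta$ forces the weaker equation
$E_\theta(z)=i\lambda z$, with $\lambda\in\Real$,
to have a solution on every small sphere (Lemma \ref{count}).
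Second, the two sides of the Seifert surface have the same boundary,
and this forces $\lambda=0$ (Lemma \ref{vanishing}).

Each of these devices has a history.
The presentation that we use is the one in Lin's paper \cite{Lin}.
Relaxing an equation by a parameter, which a conserved quantity then forces to vanish,
is how the Lyapunov center theorem is deduced from Hopf bifurcation;
see Alexander and Yorke \cite{AY}, and Schmidt \cite{Schmidt}.
The count in Lemma \ref{count} is an elementary relative of the circle-equivariant degrees
of Dancer \cite{Dancer}, Rybicki \cite{Rybicki}, and Ize and Vignoli \cite{IV}.
We do not invoke any result from these papers.

\subsection*{Organization}
Section \ref{Sec-background} states the textbook facts that we use.
Section \ref{Sec-presentation} describes the presentation of the knot group,
and Section \ref{Sec-eigenlines} sets up the count.
Theorem \ref{main_jump} is proved in Section \ref{Sec-deform}.
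Section \ref{Sec-discussion} contains a few closing comments.

\section{Background}\label{Sec-background}
Let $K$ be a knot in an oriented integral homology $3$--sphere,
and let $V$ be a Seifert matrix for $K$, of even size $n$.
For $\theta\in(0,\pi)$, we always write $t=e^{2i\theta}$, and
$$H_\theta=(1-t)\,V+(1-\bar{t})\,V^\T.$$
By definition, $\mathrm{sgn}_K(t)$ is the signature of the Hermitian matrix $H_\theta$,
and $\Delta_K(t)=\det(e^{i\theta}V-e^{-i\theta}V^\T)$;
see \cite[Chapters 6 and 8]{Lickorish}.
From $H_\theta=-2i\sin\theta\cdot(e^{i\theta}V-e^{-i\theta}V^\T)$, we obtain
\begin{equation}\label{det_H}
\det H_\theta=(-4\sin^2\theta)^{n/2}\cdot\Delta_K(e^{2i\theta}).
\end{equation}
As $\Delta_K(1)=1$, the matrix $H_\theta$ is invertible for all but finitely many $\theta$,
and every zero of $\Delta_K$ on the unit circle equals $e^{2i\theta_0}$ for some $\theta_0\in(0,\pi)$.

\begin{lemma}\label{odd_jump}
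If $\Delta_K$ vanishes to odd order at $e^{2i\theta_0}$, then $\mathrm{sgn}_K$ jumps there.
\end{lemma}

\begin{proof}
By (\ref{det_H}), $\det H_\theta$ changes sign at $\theta_0$.
So the number of negative eigenvalues of $H_\theta$ changes parity.
\end{proof}

Apart from the implicit function theorem, we need two general tools.

The first is the \emph{Poincar\'e--Hopf index}.
Let $\xi$ be a continuous vector field on a closed manifold,
and let $U$ be an open subset such that $\xi$ has no zeros on the frontier $\partial U$.
Then there is an integer $\mathrm{ind}(\xi,U)$,
the intersection number of $\xi$ with the zero section over $U$
(see \cite[Chapter 5, Section 2]{Hirsch}).
It is unchanged by homotopies of $\xi$ without zeros on $\partial U$,
and by replacing $U$ with another such open subset containing the same zeros.
If $\xi$ is smooth with nondegenerate zeros,
it is the sum of the signs of the Jacobian determinants at the zeros in $U$.

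The second is the \emph{curve selection lemma} \cite[Theorem 2.5.5]{BCR}.
If a point $p$ lies in the closure of a semialgebraic subset $S$ of $\Real^m$,
then there is a continuous path $\gamma\colon[0,1]\to\Real^m$
with $\gamma(0)=p$ and $\gamma((0,1])\subset S$.

\section{Seifert presentations}\label{Sec-presentation}
In this section, we read off a presentation of the knot group from a Seifert surface.
The construction is standard (compare \cite{Lin}); we include it to fix conventions.

\begin{notation}\label{notation_cJ}
For even $n$, denote by $J$ the block diagonal matrix with $n/2$ blocks
$\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$,
so that $J^\T=-J$ and $J^2=-\mathbf{1}$.
For any $n$--tuple $g=(g_1,\ldots,g_n)$ in a group, denote
$$c(g)=[g_1,g_2]\cdots[g_{n-1},g_n].$$
\end{notation}

\begin{lemma}\label{presentation}
Let $K$ be a knot in an integral homology $3$--sphere $Y$.
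There exist a Seifert matrix $V$ for $K$, of some size $n$,
and $n$--tuples $a^+,a^-$ of elements in the free group $\langle x_1,\ldots,x_n\rangle$,
with the following properties.
\begin{enumerate}
\item
$\pi_1(Y\setminus K)=\langle \mu,x_1,\ldots,x_n\,|\,\mu a_j^+\mu^{-1}=a_j^-,\ j=1,\ldots,n\rangle$,
where $\mu$ is a meridian.
\item
$c(a^+)=c(a^-)$ holds in the free group.
\item
The exponent sum of $x_k$ is $V_{jk}$ in $a_j^+$, and is $V_{kj}$ in $a_j^-$.
\item
$V-V^\T=J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cut the knot exterior along a connected Seifert surface $\Sigma$, obtaining a manifold $W$.
The boundary of $W$ consists of two copies $\Sigma^\pm$ of $\Sigma$ joined by an annulus.

We may assume that $W$ is a handlebody.
Indeed, take a handle decomposition of $W$ without $3$--handles.
Drilling out the cocores of the $2$--handles leaves a handlebody.
Slide the endpoints of these arcs into $\Sigma^+$, and add tubes to $\Sigma$ along the arcs.
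The new $W$ is the drilled one with $1$--handles attached, namely, the insides of the tubes.

Choose standard free generators $a=(a_1,\ldots,a_n)$ of $\pi_1(\Sigma)$, based on $\partial\Sigma$,
so that $c(a)$ is the boundary loop and the intersection matrix is $\pm J$.
The meridian through the base point is cut into an arc across the annulus,
and we use this arc as the base point of $W$.
Let $a_j^\pm\in\pi_1(W)$ be the copy of $a_j$ on $\Sigma^\pm$,
and put $V_{jk}=\mathrm{lk}(a_j^+,a_k)=\mathrm{lk}(a_k^-,a_j)$.
Since $V-V^\T$ is the intersection matrix up to sign,
(4) holds after exchanging the names of the two sides if necessary.

By Alexander duality, the linking pairing between $H_1(W;\Integral)$ and $H_1(\Sigma;\Integral)$ is unimodular.
Every basis of $H_1(W;\Integral)$ comes from a free basis of $\pi_1(W)$,
since Nielsen moves realize the elementary matrices.
So there is a free basis $x_1,\ldots,x_n$ with $\mathrm{lk}(x_j,a_k)=\delta_{jk}$, which gives (3).
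The van Kampen theorem gives (1), for one of the two orientations of the meridian.
The annulus provides a based homotopy between $\partial\Sigma^+$ and $\partial\Sigma^-$, which gives (2).
\end{proof}

\section{Nonlinear eigenlines}\label{Sec-eigenlines}
In this section, we extend the number of positive eigenvalues of a Hermitian matrix
to certain nonlinear maps.
Vectors are columns, $z^*$ is the conjugate transpose of $z$,
and $S^{2n-1}$ is the unit sphere in $\Complex^n$.

\begin{definition}
Denote by $\mathcal{E}$ the space of continuous maps $f\colon S^{2n-1}\to\Complex^n$
which satisfy $f(uz)=uf(z)$ for all $u\in\mathrm{U}(1)$, with the uniform topology.
We call $f\in\mathcal{E}$ \emph{admissible} if the equation $f(z)=i\lambda z$
has no solution with $z\in S^{2n-1}$ and $\lambda\in\Real$.
\end{definition}

For example, any invertible Hermitian matrix is admissible.

\begin{lemma}\label{count}
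The admissible maps form an open subset of $\mathcal{E}$.
On this subset, there is a locally constant integer-valued function $N$,
whose value at any invertible Hermitian matrix is the number of its positive eigenvalues.
\end{lemma}

\begin{proof}
Any $f\in\mathcal{E}$ determines a function $r_f$ and a vector field $\xi_f$ on $\Complex P^{n-1}$.
Namely, $r_f([z])=\mathrm{Re}(z^*f(z))$,
and $\xi_f([z])$ is the image of $f(z)$ under the differential at $z$
of the projection $\Complex^n\setminus\{0\}\to\Complex P^{n-1}$.
The field vanishes at $[z]$ exactly when $f(z)\in\Complex z$.
Hence, $f$ is admissible exactly when $\xi_f$ and $r_f$ have no common zero.
In that case, define
$$N(f)=\mathrm{ind}(\xi_f,U_f),\qquad\mbox{where } U_f=\{r_f>0\}.$$

Given an admissible $f$, choose $\delta>0$ so that $\xi_f$ has no zeros
on the compact set $C=\{|r_f|\leq\delta\}$.
For any $g$ close enough to $f$, we have $|r_g-r_f|<\delta$,
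and the linear homotopy from $\xi_f$ to $\xi_g$ has no zeros on $C$.
Then $r_g$ vanishes only within $C$, and $U_g$ agrees with $U_f$ outside $C$.
So $g$ is admissible, and $N(g)=\mathrm{ind}(\xi_g,U_f)=N(f)$.

To evaluate $N$ at an invertible Hermitian matrix $H$,
we may therefore perturb $H$ to have distinct eigenvalues $d_1,\ldots,d_n$.
The zeros of $\xi_H$ are the $n$ eigenlines, and the $j$--th one lies in $U_H$ exactly when $d_j>0$.
Using an eigenbasis, take the affine coordinates $w_k=z_k/z_j$, $k\neq j$, around that zero.
The field reads $\dot{w}_k=(d_k-d_j)\,w_k$.
This is invertible and complex linear, so it has positive real determinant.
Thus each positive eigenvalue contributes $+1$ to $N(H)$.
\end{proof}

\section{Deforming the diagonal representation}\label{Sec-deform}
In this section, we prove Theorem \ref{main_jump}.
Fix a presentation as in Lemma \ref{presentation}.
We have $n>0$, since the signature jumps.
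We work in the group
$$G=\mathrm{SU}(1,1)=
\left\{\begin{pmatrix}\alpha&\beta\\ \bar\beta&\bar\alpha\end{pmatrix}\colon|\alpha|^2-|\beta|^2=1\right\}.$$
The Cayley transform conjugates $G$ onto $\mathrm{SL}(2,\Real)$,
taking the subgroup of diagonal matrices $R_\theta=\mathrm{diag}(e^{i\theta},e^{-i\theta})$ onto $\mathrm{SO}(2)$.

Near the identity, we give $G$ the coordinates
\begin{equation}\label{chart}
(h,z)\mapsto\exp\begin{pmatrix}ih&z\\ \bar z&-ih\end{pmatrix},\qquad (h,z)\in\Real\times\Complex.
\end{equation}
Accordingly, a tuple $X\in G^n$ near the identity has coordinates $(h,z)\in\Real^n\times\Complex^n$.
Conjugation by $R_\theta$ acts as $(h,z)\mapsto(h,tz)$.

Denote by $(h^\pm,z^\pm)$ the coordinates of the tuple $a^\pm(X)\in G^n$,
obtained by substituting $X_k$ for $x_k$.
The assignment $\mu\mapsto R_\theta$, $x_k\mapsto X_k$ is a representation if and only if
\begin{equation}\label{gluing}
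h^+=h^-\quad\mbox{and}\quad tz^+=z^-.
\end{equation}
The maps $(h,z)\mapsto(h^\pm,z^\pm)$ are smooth, and they commute with the circle action.
By Lemma \ref{presentation} (3),
their linear parts at the origin are $(Vh,Vz)$ and $(V^\T h,V^\T z)$, respectively.

In particular, $h^+-h^-$ has linear part $Jh$.
By the implicit function theorem, the first equation in (\ref{gluing})
has a unique small solution $h=h(z)$ for each small $z$.
This solution is smooth in $z$, with $h(0)=0$,
and uniqueness gives $h(uz)=h(z)$ for $u\in\mathrm{U}(1)$.
From now on, we substitute $h=h(z)$, and write $\eta$ for the common value of $h^+$ and $h^-$.
Then
\begin{equation}\label{linear_parts}
\eta=O(|z|),\qquad z^+=Vz+O(|z|^2),\qquad z^-=V^\T z+O(|z|^2).
\end{equation}
For $\theta\in(0,\pi)$, the second equation in (\ref{gluing}) is equivalent to the vanishing of
\begin{equation}\label{E_def}
E_\theta(z)=(1-\bar t)(z^--tz^+)=(1-t)\,z^++(1-\bar t)\,z^-=H_\theta z+O(|z|^2).
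\end{equation}
The error term is uniform in $\theta$, and $E_\theta(uz)=uE_\theta(z)$ holds for $u\in\mathrm{U}(1)$.

The next lemma says that one real equation in the system $E_\theta(z)=0$ is redundant.

\begin{lemma}\label{vanishing}
For any compact interval $I\subset(0,\pi)$, there is some $\epsilon_0>0$ with the following property.
If $E_\theta(z)=i\lambda z$, where $\theta\in I$, $0<|z|<\epsilon_0$, and $\lambda\in\Real$,
then $\lambda=0$.
\end{lemma}

\begin{proof}
For a tuple $A\in G^n$ with small coordinates $(k,w)\in\Real^n\times\Complex^n$,
denote by $\Phi(k,w)\in\Real$ the first coordinate of $c(A)\in G$.
This function is invariant under the circle action.
So Lemma \ref{presentation} (2) gives
\begin{equation}\label{conservation}
\Phi(\eta,tz^+)=\Phi(\eta,z^+)=\Phi(\eta,z^-).
\end{equation}
Up to terms of third order, $\log c(A)$ is the sum of the Lie brackets $[\log A_{2j-1},\log A_{2j}]$.
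The upper left entry of such a bracket is $w_{2j-1}\bar{w}_{2j}-w_{2j}\bar{w}_{2j-1}$.
Summing over $j$ and dividing by $i$, we obtain the Taylor expansion
$\Phi(k,w)=w^*(iJ)w+O(|(k,w)|^3)$.
Since $\Phi$ is smooth and $iJ$ is Hermitian, it follows that, for any $v\in\Complex^n$,
\begin{equation}\label{derivative}
d\Phi_{(k,w)}(0,iv)=2\,\mathrm{Re}(v^*Jw)+O\left(|(k,w)|^2\cdot|v|\right).
\end{equation}

Now suppose $E_\theta(z)=i\lambda z$.
The constants implied below depend only on $I$ and on the presentation.
Since $z^*H_\theta z$ is real, (\ref{E_def}) gives
$\lambda|z|^2=\mathrm{Im}(z^*E_\theta(z))=O(|z|^3)$, so $\lambda=O(|z|)$.
Put $v=z/(1-\bar t)$.
Then $|v|$ is comparable to $|z|$, and
\begin{equation}\label{difference}
z^--tz^+=\lambda\cdot iv=O(|z|^2).
\end{equation}
By (\ref{linear_parts}) and (\ref{difference}),
$$Jz=z^+-z^-+O(|z|^2)=(\bar t-1)\,z^-+O(|z|^2),$$
that is, $z^-=-Jv+O(|z|^2)$.
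Using (\ref{difference}) again, every point $w$ of the segment from $tz^+$ to $z^-$
satisfies $w=-Jv+O(|z|^2)$, and hence $Jw=v+O(|z|^2)$.
At every such point, (\ref{derivative}) yields
$$d\Phi_{(\eta,w)}(0,iv)=2|v|^2+O(|z|^3),$$
which is positive when $|z|$ is small enough.
If $\lambda$ were nonzero, the segment would be nondegenerate and parallel to $iv$,
so $\Phi(\eta,\cdot)$ would be strictly monotone along it.
This contradicts (\ref{conservation}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_jump}]
Let $I=[\theta_-,\theta_+]\subset(0,\pi)$ be any sufficiently short interval with $\theta_0$ in its interior.
By hypothesis, $H_{\theta_-}$ and $H_{\theta_+}$ are invertible
and have different numbers of positive eigenvalues.
For small $\epsilon>0$, consider the continuous path in $\mathcal{E}$ given by
$$f_{\epsilon,\theta}(z)=\epsilon^{-1}E_\theta(\epsilon z),\qquad\theta\in I.$$
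By (\ref{E_def}), $f_{\epsilon,\theta}$ tends to $H_\theta$ as $\epsilon\to0$.
By Lemma \ref{count}, for all sufficiently small $\epsilon$,
the endpoints of this path are admissible and have different values of $N$.
So some map on the path is not admissible.
In other words, $E_\theta(z)=i\lambda z$ for some $\theta\in I$, some $z$ with $|z|=\epsilon$,
and some $\lambda\in\Real$.
Once $\epsilon<\epsilon_0$, Lemma \ref{vanishing} gives $E_\theta(z)=0$.

Therefore, the tuple $X$ with coordinates $(h(z),z)$ satisfies (\ref{gluing}),
and $(R_\theta,X)$ is a representation.
As $tz\neq z$, some $X_k$ fails to commute with $R_\theta$, so it is not diagonal.

Let $S\subset G^{n+1}$ consist of the representations for which
the image of $\mu$ is diagonal and different from $\pm\mathbf{1}$,
and the image of some $x_k$ is not diagonal.
This is a semialgebraic set.
Its members are irreducible:
a line in $\Complex^2$ preserved by the image of $\mu$ is a coordinate axis,
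and only diagonal elements of $G$ preserve a coordinate axis.
Since $I$ and $\epsilon$ can be taken arbitrarily small,
we have shown that the diagonal representation
$\rho_0=(R_{\theta_0},\mathbf{1},\ldots,\mathbf{1})$ lies in the closure of $S$.
The curve selection lemma provides a path $\rho_s$ starting at $\rho_0$ and lying in $S$ for $s>0$.
Its Cayley transform is the required path in $\mathrm{SL}(2,\Real)$.

Finally, lift the paths $\rho_s(\mu)$ and $\rho_s(x_k)$ to $\widetilde{\mathrm{SL}}(2,\Real)$,
starting each of the latter at the identity.
Evaluated on these lifts, any relator $\mu a_j^+\mu^{-1}(a_j^-)^{-1}$
gives a path in the discrete kernel of the covering, starting at the identity.
Such a path is constant, so the lifts define a path of representations.
They are nonabelian for $s>0$, because their projections are irreducible.
\end{proof}

Theorem \ref{main_odd} follows from Theorem \ref{main_jump} and Lemma \ref{odd_jump}.

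\section{Further discussion}\label{Sec-discussion}
Entrywise complex conjugation is an automorphism of $\mathrm{SU}(1,1)$
which exchanges $R_{\theta_0}$ and $R_{-\theta_0}$.
So both diagonal representations of meridional trace $2\cos\theta_0$ deform,
as required by the formulation of \cite[Question 9.2]{Liu}.

The argument also works for $G=\mathrm{SU}(2)$.
One replaces $\bar z$ with $-\bar z$ in (\ref{chart}), and $\Phi$ with $-\Phi$.
This recovers the deformation theorem of \cite{Herald,HK},
although not the formula for the Casson--Lin invariant proved there.

Like the original proof, ours does not show that the path can be chosen nontrivial on the longitude.
So it does not settle \cite[Question 9.3]{Liu},
which is the point relevant to left-orderability of Dehn fillings.

\end{document}
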